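\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}

\begin{document}

\title{A Short Disproof of the Characterization of\\ Product $BMO$ by Commutators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This paper concerns the theorem of Ferguson and Lacey \cite[Theorem 1.2]{fl}, which
asserts that the product $BMO$ norm of a function is controlled by its nested
commutator with the two Hilbert transforms. \emph{That theorem is false, so no proof
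of it can be given.} Counterexamples were found in December 2026 by Limani, Perfekt
and Rydhe \cite{lpr}, who announced theirs first, by Ma, Lu and Zu \cite{mlz}, and by
Domelevo, Petermichl and Volberg \cite{dpv}. We give a simpler disproof. We also prove
a corrected inequality, with a loss that is sharp.

Let $H_j$ be the Fourier multiplier on $L^2(\R^2)$ with symbol
$\operatorname{sgn}\xi_j$, and let $P_{\pm,\pm}$ be the projections onto the four
frequency quadrants. The real product Hardy space $H^1$ has the norm
\[
\norm F_1+\norm{H_1F}_1+\norm{H_2F}_1+\norm{H_1H_2F}_1 ,
\]
and $BMO=BMO(\R^2_+\times\R^2_+)$ is its dual. In particular, bounded functions belong
to $BMO$. Write $M_b$ for multiplication by $b$ and $C_b=[[M_b,H_1],H_2]$. Then
\begin{equation}\label{e.blocks}
\tfrac14C_b=P_{+,+}M_bP_{-,-}-P_{+,-}M_bP_{-,+}-P_{-,+}M_bP_{+,-}+P_{-,-}M_bP_{+,+}.
\end{equation}
The bound $\norm{C_b}\le c\norm b_{BMO}$ is due to Ferguson and Sadosky \cite{fs}.
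The claim in \cite{fl} is the reverse bound.

\begin{theorem}\label{t.main}
There are Schwartz functions $b_m$ on $\R^2$ with $\norm{C_{b_m}}\le960$ for all $m$
and $\norm{b_m}_{BMO}\to\infty$.
\end{theorem}

The closest earlier argument, and the simplest I know, is that of
\cite[Sections 2.5--2.8]{mlz}. Two ideas used below appear there. One is a recursion
that adds two oppositely dilated copies of a polynomial and cuts the sum off to a
diagonal strip. The other is to propagate a Hankel estimate with a weight that
distinguishes the origin, the axes and the remaining frequencies. Strips and oppositely
ordered scales also underlie \cite{lpr,dpv}, and the geometry descends from Carleson's
example \cite{c}. Our proof is shorter for three reasons.

First, our cutoff is $\bar\theta^{2}$, where $\theta$ is a homogeneous analytic
polynomial. (Squares of such polynomials occur, in another role, in
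\cite[Section 3.1]{lpr}.) One factor $\theta$ moves onto each test function, and the
estimate is then checked one degree at a time by completing a square. This replaces
the averaging over residue systems and the use of Jensen's formula in
\cite[Lemma 2.6]{mlz}. Second, we follow the $L^4$ norm, which obeys an exact recursion
by Parseval's identity. This replaces the sampling inequalities, mixed moments and
$L^1$ decay estimate of \cite[Lemmas 2.3 and 2.4]{mlz}. Third, we shift the Hankel
form by one in each variable. Dilation then splits it into exact copies of itself, and
the passage to the plane is Plancherel's theorem. The deepest result quoted in the
proof is M.~Riesz's theorem on conjugate functions. The longer argument of \cite{mlz}
gives a better numerical constant, and information on all $L^r$ norms with $r>2$,
which we do not pursue.

The same polynomials refute the weak factorization deduced in \cite{fl}, and with it
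its dual form, Nehari's theorem for the bidisk. This conclusion is also in
\cite{lpr,mlz}.

\begin{corollary}\label{c.weak}
There is no constant $c$ such that every $h\in H^1(\mathbb D^2)$ is a sum
$\sum_jf_jg_j$ with $f_j,g_j\in H^2(\mathbb D^2)$ and
$\sum_j\norm{f_j}_2\norm{g_j}_2\le c\norm h_1$.
\end{corollary}

The inequality of \cite{fl} does hold with a loss that depends on the number of
frequency scales in one of the variables.

\begin{theorem}\label{t.sharp}
For $n\ge2$, let $K(n)$ be the least constant such that
\[
\norm b_{BMO}\le K(n)\norm{C_b}
\]
for all $b\in L^\infty(\R^2)$ with $\widehat b$ supported in
$\{\frac12\le\abs{\xi_1}\le2^n\}$. Then $K(n)\approx\sqrt{\log n}$.
\end{theorem}

On the bidisk, growth at this rate is implicit in the degree bounds of \cite{mlz}. I
have not seen the matching upper bound stated, although its ingredients are standard.
A different positive result, under a Schatten class hypothesis, is in \cite{bp}.

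Section 2 collects what we need from one variable, and Section 3 proves
Theorem~\ref{t.main} and Corollary~\ref{c.weak}. Theorem~\ref{t.sharp} is proved in
the appendix, on which nothing else depends. We write $A\lesssim B$ when $A/B$ is
bounded by an absolute constant, and $A\approx B$ when $B/A$ is too. The spectrum of a
function is the support of its Fourier transform. A polynomial is an analytic
polynomial in $(z,w)$, regarded as a function on $\T^2$ with normalized measure.

\section{Remarks on one variable}

Let $b$ be a Schwartz function on $\R$ with positive spectrum. Then
$[M_b,H]\bar b=-2P_+\abs b^2$. As $\abs b^2$ is real, half of its energy lies at
positive frequencies, and so
\[
\norm b_4^2\lesssim\norm{[M_b,H]}\,\norm b_2 .
\]
The same reasoning is used with $P_{+,+}$ in \cite[Section 3.1]{fl}. But in the plane
this symmetry only exchanges opposite quadrants, and nearly all the energy of
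$\abs b^2$ may lie in the two mixed ones. This gap was exhibited by an example of
Volberg, see \cite[Section 10]{htv}. It suggests looking for symbols with bounded
commutator and large $L^4$ norm. We need two classical tools, both found in \cite{z}.

The first is M.~Riesz's theorem: the projection onto the frequencies $j\ge1$ is bounded
on $L^{4/3}(\T)$. Let $p$ be a polynomial divisible by $zw$. Applying this projection
to $\abs p^2p$ in each variable, we get a polynomial $h$, divisible by $zw$, with
\begin{equation}\label{e.dual}
\ip hp=\norm p_4^4,\qquad\norm h_1\le\norm h_{4/3}\lesssim\norm p_4^3 .
\end{equation}

The second is Fej\'er summation. For each $m\ge1$ it provides a \emph{homogeneous}
polynomial $\theta$, of degree $d\lesssim m^2$, such that on $\T^2$
\begin{equation}\label{e.theta}
\abs\theta\le1,\qquad 2\int\abs\theta^2\le1,\qquad 2\int\abs\theta^8\ge1-\frac1{2m}.
\end{equation}
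Indeed, let $\chi$ be the indicator of a half circle, let $d$ be even, and let $\sigma$
be the Fej\'er mean of $\chi$ of order $d/2$. Then $0\le\sigma\le1$ and
$\int\sigma=\frac12$. Since $\abs{\widehat\chi(j)}\le1/\abs j$, we have
$\norm{\sigma-\chi}_2\lesssim d^{-1/2}$. Also
$\int\sigma^8\ge\frac12-8\norm{\sigma-\chi}_2$. So $\theta=(zw)^{d/2}\sigma(z/w)$ will
do, with $d$ a large multiple of $m^2$.

\section{Proof of the main theorem}

\subsection{The Principal Steps}

Fix $m\ge1$, take $\theta$ as in \eqref{e.theta}, and put $N=4d+1$. Start from
$p_0=zw$ and $L_0=1$. Suppose that $p_\nu$ is a polynomial all of whose exponents lie in
$[1,L_\nu]$. Put $D=2NL_\nu$ and
\begin{equation}\label{e.rec}
u=p_\nu(z^N,w^D),\qquad v=p_\nu(z^D,w^N),\qquad p_{\nu+1}=\bar\theta^{2}\,(u+v).
\end{equation}
The exponents of $\bar\theta^2$ lie in $[-2d,0]$. So $p_{\nu+1}$ is a polynomial with
exponents in $[1,L_{\nu+1}]$, where $L_{\nu+1}=2NL_\nu^2$. We shall show that $p=p_m$
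satisfies
\begin{itemize}
\item[(i)] $\norm p_2\le1$ and $\norm p_4^4\ge m/2$;
\item[(ii)] $\abs{\ip{zwfg}p}\le240\norm f_2\norm g_2$ for all polynomials $f$ and $g$.
\end{itemize}

Grant these estimates, and let $h$ be as in \eqref{e.dual}. If weak factorization held
with constant $c$, we could apply it to $h/(zw)$. Since (ii) extends to $H^2$ by
density, this would give
$\norm p_4^4\le240c\norm h_1\lesssim c\norm p_4^3$. That contradicts (i) for large
$m$, and proves Corollary~\ref{c.weak}.

To pass to the plane, fix a Schwartz function $\psi\ne0$ with $\abs\psi\le1$ and
spectrum in $(-\frac12,0)^2$. For a polynomial $q$ put
\[
Tq(x)=q(e^{ix_1},e^{ix_2})\,\psi(x),
\]
and let $b=b_m=Tp$. The images of distinct monomials have disjoint spectra, so
$\ip{Th}{Tp}=\norm\psi_2^2\ip hp$. The periodization of $\abs\psi$ is bounded, so
$\norm{Th}_1\lesssim\norm h_1$. The spectrum of $Th$ lies in the positive quadrant, so
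its $H^1$ norm is $4\norm{Th}_1$. Hence \eqref{e.dual} and (i) give
\[
\norm b_{BMO}\ge\frac{\abs{\ip{Th}b}}{4\norm{Th}_1}\gtrsim\norm p_4\ge(m/2)^{1/4}.
\]

The spectrum of $b$ also lies in the positive quadrant, so only the first term of
\eqref{e.blocks} is nonzero. Let $F=P_{-,-}F$ and $G=P_{+,+}G$. The spectrum of
$\psi F$ lies in the negative quadrant. With $e=(1,1)$ and the unitary Fourier
transform, Plancherel's theorem gives
\[
\ip{bF}G=\int_{(0,1)^2}\ \sum_{j,k\in\Z_{\ge0}^2}\widehat p(j+k+e)\,
\widehat{\psi F}(t-e-j)\,\overline{\widehat G(t+k)}\;dt .
\]
Estimate (ii) says that the matrix $(\widehat p(j+k+e))_{j,k}$ has norm at most $240$.
By Cauchy--Schwarz in $t$, we get $\abs{\ip{bF}G}\le240\norm F_2\norm G_2$. Thus
$\norm{C_b}\le960$, and Theorem~\ref{t.main} follows.

\subsection{Verifying the Estimate (i)}

In \eqref{e.rec}, the exponents of $z$ in $u$ and of $w$ in $v$ lie in $[1,D/2]$. The
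exponents of $w$ in $u$ and of $z$ in $v$ are positive multiples of $D$. So $u\perp v$.
Also, distinct pairs of monomials from $u$ and $v$ have distinct products, whence
$\norm{uv}_2=\norm{p_\nu}_2^2$. Finally $u^2$, $uv$ and $v^2$ are mutually orthogonal:
in $u^2$ only the exponent of $w$ exceeds $D$, in $v^2$ only that of $z$, and in $uv$
both do. Therefore
\[
\norm{u+v}_2^2=2\norm{p_\nu}_2^2,\qquad
\norm{u+v}_4^4=\norm{u^2+2uv+v^2}_2^2=2\norm{p_\nu}_4^4+4\norm{p_\nu}_2^4 .
\]

The frequencies of $\abs{u+v}^2$ and $\abs{u+v}^4$ lie in $N\Z^2$, while those of
$\abs\theta^4$ and $\abs\theta^8$ lie in $(-N,N)^2$. So the integrals of
$\abs{p_{\nu+1}}^2$ and $\abs{p_{\nu+1}}^4$ factor. With $\alpha=2\int\abs\theta^4$ and
$\beta=2\int\abs\theta^8$, we obtain
\[
\norm{p_{\nu+1}}_2^2=\alpha\norm{p_\nu}_2^2,\qquad
\norm{p_{\nu+1}}_4^4=\beta\bigl(\norm{p_\nu}_4^4+2\norm{p_\nu}_2^4\bigr).
\]
By \eqref{e.theta}, $\beta\le\alpha\le1$ and $\beta^m\ge\frac12$. Hence
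$\norm{p_m}_2\le1$ and
\[
\norm{p_m}_4^4\ge2\sum_{\nu=0}^{m-1}\beta^{m-\nu}\alpha^{2\nu}\ge2m\beta^{2m}\ge m/2 .
\]

\subsection{Verifying the Estimate (ii)}

For a weight $W\ge0$ on $\Z_{\ge0}^2$, write
$\norm f_W^2=\sum_{j,k}W(j,k)\abs{\widehat f(j,k)}^2$. We use the two weights
\[
W(j,k)=\begin{cases}1&j=k=0,\\240&j,k\ge1,\\14&\text{otherwise,}\end{cases}
\qquad
V(j,k)=\begin{cases}2&j,k<N,\\240&j,k\ge N,\\15&\text{otherwise.}\end{cases}
\]
Since $W\le240$, it suffices to prove by induction on $\nu$ that, for all polynomials
$f$ and $g$,
\begin{equation}\label{e.ind}
\abs{\ip{zwfg}{p_\nu}}\le\norm f_W\norm g_W .
\end{equation}
For $\nu=0$ the left side is $\abs{f(0)g(0)}$, and this is clear. Assuming
\eqref{e.ind}, we shall prove that
\begin{gather}
\abs{\ip{zwfg}{u+v}}\le\norm f_V\norm g_V,\label{e.dil}\\
\norm{\theta f}_V\le\norm f_W.\label{e.cut}
\end{gather}
These complete the induction, because
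$\ip{zwfg}{p_{\nu+1}}=\ip{zw(\theta f)(\theta g)}{u+v}$.

\subsubsection{The two dilations}

We prove \eqref{e.dil}. The degree of $u$ in $z$ is less than $D$. So in computing
$\ip{zwfg}u$ we may first delete from $f$ and $g$ all terms divisible by $z^D$. Write
what remains of $f$ as
\[
\sum_{0\le r<N}\ \sum_{0\le s<D}z^rw^sf_{r,s}(z^N,w^D),
\]
and do the same for $g$. For $0\le r,r'<N$, the number $r+r'+1$ is a multiple of $N$
only when it equals $N$, and likewise in the second variable. Therefore
\[
\ip{zwfg}u=\sum_{r,s}\ip{zw\,f_{r,s}\,g_{N-1-r,\,D-1-s}}{p_\nu}.
\]
By \eqref{e.ind} and Cauchy--Schwarz, this has modulus at most
$\norm f_{W_1}\norm g_{W_1}$, where
\[
W_1(j,k)=\one_{\{j<D\}}\,W(\lfloor j/N\rfloor,\lfloor k/D\rfloor).
\]
The same holds for $v$, with $W_2(j,k)=W_1(k,j)$. On the ranges $[0,N)$, $[N,D)$ and
$[D,\infty)$ of $j$ (rows) and $k$ (columns),
\[
W_1+W_2=
\begin{pmatrix}1&1&14\\14&14&240\\0&0&0\end{pmatrix}+
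\begin{pmatrix}1&14&0\\1&14&0\\14&240&0\end{pmatrix}=
\begin{pmatrix}2&15&14\\15&28&240\\14&240&0\end{pmatrix}.
\]
So $W_1+W_2\le V$, and one more use of Cauchy--Schwarz gives \eqref{e.dil}.

\subsubsection{The cutoff}

We prove \eqref{e.cut}. Homogeneous polynomials of different degrees are orthogonal
for both weights. As $\theta$ is homogeneous, we may therefore assume that $f$ is
homogeneous, say of degree $\ell$. The case $\ell=0$ is the inequality
$\norm\theta_V^2=2\norm\theta_2^2\le1$.

For $\ell\ge1$ write $f=f_0+f_1$, where $f_0=az^\ell+cw^\ell$ and $f_1$ is divisible by
$zw$. We have
$\norm{f_0}_4^4=\abs a^4+4\abs{ac}^2+\abs c^4\le\frac32\norm{f_0}_2^4$, and
$\norm\theta_4^4\le\frac12$ by \eqref{e.theta}. So
\[
\norm{\theta f_0}_2^2\le\norm\theta_4^2\norm{f_0}_4^2
\le\tfrac{\sqrt3}2\norm{f_0}_2^2\le\tfrac78\norm{f_0}_2^2 .
\]
Let $x$ and $y$ be the coefficients of $\theta f_0$ and $\theta f_1$ at a frequency
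$(j,k)$. Then
\[
V(j,k)\abs{x+y}^2\le16\abs x^2+240\abs y^2 .
\]
This is clear if $x=0$. If $x\ne0$, then $\min(j,k)\le d<N$, so $V(j,k)\le15$, while
the right side equals $15\abs{x+y}^2+\abs{x-15y}^2$. Summing over $(j,k)$ and using
$\abs\theta\le1$, we find
\[
\norm{\theta f}_V^2\le16\norm{\theta f_0}_2^2+240\norm{\theta f_1}_2^2
\le14\norm{f_0}_2^2+240\norm{f_1}_2^2=\norm f_W^2 .
\]
This proves (ii), and with it Theorem~\ref{t.main} and Corollary~\ref{c.weak}. \qed

\appendix

\section{A Remark on the Sharp Loss}

Here we prove Theorem~\ref{t.sharp}. Dyadic intervals are taken to be open, and $c(I)$
is the center of $I$. Let $\varphi$ be Meyer's wavelet \cite{m}. It is a Schwartz
function with compact spectrum not containing $0$, and the functions
$\varphi_I(x)=\abs I^{-1/2}\varphi((x-c(I))/\abs I)$, for dyadic $I$, form an
orthonormal basis of $L^2(\R)$. For a dyadic rectangle $R=R_1\times R_2$ put
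\[
\varphi_R=\varphi_{R_1}\otimes\varphi_{R_2},\qquad
a_R=\abs{\ip b{\varphi_R}}^2,\qquad S=\sum_R\frac{a_R}{\abs R}\one_R .
\]
We quote three standard facts, see \cite{cf,m}. The strong maximal function
$\mathcal M$ is bounded on $L^2(\R^2)$. The Littlewood--Paley inequality gives
$\norm S_2\approx\norm b_4^2$ for $b\in L^2\cap L^4$. And the Chang--Fefferman theorem,
in wavelet form, gives for bounded $b$
\begin{equation}\label{e.cf}
\norm b_{BMO}^2\approx\sup_U\frac1{\abs U}\sum_{R\subset U}a_R ,
\end{equation}
where $U$ ranges over the open sets of finite positive measure.

The upper bound for $K(n)$ rests on two lemmas. The first is the rectangular estimate
of Ferguson and Sadosky \cite{fs}, which we prove in the form we need.

\begin{lemma}\label{l.rect}
If $b$ is bounded, then $\sum_{R\subset Q}a_R\lesssim\norm{C_b}^2\abs Q$ for every
dyadic rectangle $Q$.
\end{lemma}

\begin{proof}
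After a translation and a dilation in each variable, $Q=(0,1)^2$. Split $\varphi_R$
into its four parts $P_{\pm,\pm}\varphi_R$. They are treated alike, so we consider
$P_{+,+}\varphi_R$. Put
\[
F=(x_1-i)^{-1}(x_2-i)^{-1},\qquad G_R=(x_1+i)(x_2+i)P_{+,+}\varphi_R .
\]
Then $F=P_{-,-}F$ and $G_R=P_{+,+}G_R$, so by \eqref{e.blocks},
\[
\ip b{P_{+,+}\varphi_R}=\ip{bF}{G_R}=\tfrac14\ip{C_bF}{G_R}.
\]
It remains to see that the $G_R$ with $R\subset Q$ satisfy Bessel's inequality up to a
constant. They are tensor products, so we check this in one variable. With
$\eta(x)=xP_+\varphi(x)$, and $\eta_I$ defined like $\varphi_I$,
\[
(x+i)P_+\varphi_I=(c(I)+i)P_+\varphi_I+\abs I\,\eta_I,\qquad I\subset(0,1).
\]
The first terms are bounded multiples of the projections of an orthonormal system.
Since $\eta$ is a Schwartz function, the $\eta_I$ of any one length satisfy Bessel's
inequality with a fixed constant. The factor $\abs I$ lets us sum over the lengths.
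\end{proof}

The second lemma limits the size of an example of Carleson's type. Its proof is the
one-parameter John--Nirenberg argument, applied once for each scale.

\begin{lemma}\label{l.log}
Let $a_R\ge0$ be any numbers with $\sum_{R\subset Q}a_R\le\abs Q$ for all dyadic
rectangles $Q$. Suppose that $\abs{R_1}$ takes at most $n$ values, $n\ge2$, among the
$R$ with $a_R\ne0$. Then $\sum_{R\subset U}a_R\lesssim\abs U\log n$ for every open set
$U$.
\end{lemma}

\begin{proof}
We may assume that only finitely many $a_R$ are nonzero, all with $R\subset U$. Define
$S$ as above and let $A=\sum a_R=\int S$. Write $S=\sum_sS_s$, where $S_s$ collects the
terms with $\abs{R_1}=s$. Let $\Psi_s$ be obtained from $\sum_{t\le s}S_t$ by averaging
in $x_1$ over the dyadic intervals of length $s$. This averaging fixes $S_s$. Hence
\[
S_s\le\Psi_s,\qquad\int\Psi_s\le A,\qquad\int S^2\le2\sum_s\int S_s\Psi_s .
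\]
For $x_1$ in a dyadic interval $I$ of length $s$,
\[
\Psi_s(x_1,\cdot)=\sum_J\frac{\gamma_J}{\abs J}\one_J,\qquad
\gamma_J=\frac1{\abs I}\sum_{I'\subset I}a_{I'\times J},
\]
and the hypothesis gives $\sum_{J'\subset J}\gamma_{J'}\le\abs J$. Let $k\ge1$. Expand
the power $\Psi_s^{k+1}$, order the intervals by inclusion, and sum from the smallest
upward. This gives
\[
\int\Psi_s^{k+1}\,dx_2\le(k+1)!\sum_{J_0\supseteq\dots\supseteq J_k}
\frac{\gamma_{J_0}}{\abs{J_0}}\cdots\frac{\gamma_{J_{k-1}}}{\abs{J_{k-1}}}\,\gamma_{J_k}
\le(k+1)!\sum_J\gamma_J .
\]
The last sum is $\int\Psi_s\,dx_2$. Integrating in $x_1$, we get
$\int S_s\Psi_s^k\le\int\Psi_s^{k+1}\le(k+1)^kA$. By H\"older's inequality,
\[
\sum_s\int S_s\Psi_s\le A^{1-1/k}\Bigl(\sum_s\int S_s\Psi_s^k\Bigr)^{1/k}
\le(k+1)\,n^{1/k}A .
\]
Take $k=\lceil\log_2n\rceil$. Since $S$ vanishes outside $U$, we conclude that
$A^2\le\abs U\int S^2\le4(k+1)\abs UA$.
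\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.sharp}]
Suppose the spectrum of $b$ lies in $\{\frac12\le\abs{\xi_1}\le2^n\}$. Then
$\abs{R_1}$ takes at most $n+O(1)$ values among the $R$ with $a_R\neq0$. The two lemmas
and \eqref{e.cf} give $K(n)\lesssim\sqrt{\log n}$.

For the lower bound we use the familiar inequality
\begin{equation}\label{e.interp}
\norm b_4^2\lesssim\norm b_2\norm b_{BMO}
\end{equation}
for Schwartz functions. To prove it, let $\mu_R$ be the mean of $S$ over $R$. The
rectangles with $\mu_R>\lambda$ lie in the open set $\{\mathcal MS>\lambda\}$. Apply
\eqref{e.cf} to this set and integrate against $2\lambda\,d\lambda$. The result is
$\sum a_R\mu_R^2\lesssim\norm b_{BMO}^2\norm S_2^2$. By Cauchy--Schwarz,
\[
\norm S_2^2=\sum_Ra_R\mu_R\lesssim\norm b_2\norm b_{BMO}\norm S_2 ,
\]
and \eqref{e.interp} follows from the Littlewood--Paley inequality.

Now take $b_m=Tp_m$ from Section 3. The spectra of both $\psi$ and $\psi^2$ lie in
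$(-1,0)^2$, so $\norm{b_m}_r=\norm\psi_r\norm{p_m}_r$ for $r=2,4$. By (i) and
\eqref{e.interp}, $\norm{b_m}_{BMO}\gtrsim\sqrt m$, while $\norm{C_{b_m}}\le960$. The
spectrum of $b_m$ lies in $[\frac12,L_m]^2$, where $2NL_m=(2N)^{2^m}$ and
$N\lesssim m^2$. Thus $\log_2L_m\le3^m$ for large $m$. Choosing
$m=\lfloor\log_3n\rfloor$ gives $K(n)\gtrsim\sqrt{\log n}$ for large $n$. For the
remaining $n$, the symbol $T(zw)$ shows that $K(n)\gtrsim1$.
\end{proof}

\end{document}
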